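\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Toroidal Dehn surgeries at distance three]
{Hyperbolic knots with toroidal Dehn surgeries at distance three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eudave-Mu\~{n}oz conjectured that no hyperbolic knot has four toroidal Dehn surgeries.
A counterexample would have two toroidal slopes at distance three.
We prove that a hyperbolic knot with such a pair of slopes is strongly invertible and has tunnel number at most two.
Thus the conjecture holds for all other hyperbolic knots, and in particular for all those without symmetry.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $K$ be a hyperbolic knot in $S^3$, and let $K(\alpha)$ be the result of Dehn surgery on $K$ along a slope $\alpha$.
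The slope and the surgery are \textit{toroidal\/} if $K(\alpha)$ contains an incompressible torus.
The \textit{distance\/} between two slopes is their geometric intersection number.

How many toroidal slopes can $K$ have?
Eudave-Mu\~{n}oz \cite{EM} conjectured that the answer is three; this is also \cite[Problem 1.77(A)(5)]{Ki}.
Teragaito \cite{T2} found infinitely many knots with three.
The conjecture has been verified for $2$-bridge knots \cite{BW}, for Montesinos knots \cite{Wu},
and for knots whose complements can be built from at most nine ideal tetrahedra \cite{Du}.
For arbitrary knots, Gordon and Wu \cite{GW} classified the pairs of toroidal slopes at distance at least four.
They deduced that there are at most four toroidal slopes, and that four must be consecutive integers \cite[Corollary 24.5]{GW}.
The conjecture is therefore a problem about distance three.
This distance does occur, for example among Montesinos knots \cite{Wu}.
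We show that it is confined to a very restricted class of knots.

\begin{theorem}\label{thm:main}
If a hyperbolic knot in $S^3$ has two toroidal slopes at distance three,
then it is strongly invertible and has tunnel number at most two.
\end{theorem}

\begin{corollary}\label{cor:main}
A hyperbolic knot which is not strongly invertible, or whose tunnel number is at least three,
admits at most three toroidal Dehn surgeries.
\end{corollary}

We do not settle the conjecture for strongly invertible knots of tunnel number one or two.
The closest earlier result is that of Gordon and Luecke \cite{GL1,GL2},
who reached the conclusion of Theorem \ref{thm:main} for knots with a non-integral toroidal slope.
They intersect a punctured torus with a level sphere of $S^3$, and need the slope to be at distance at least two from the meridian.
Our slopes may be assumed integral, and we intersect the two punctured tori with each other.

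Sections \ref{sec:cluster} and \ref{sec:count} show that one of the tori has at most four punctures.
There we use the $x$-faces of Hayashi and Motegi \cite{HM}, and the clusters of Scharlemann cycles studied by Hoffman \cite{Ho} and by Lee, Oh and Teragaito \cite{LOT}.
In those papers a single cluster leads to a contradiction. For a torus we count the clusters instead.
Section \ref{sec:four} deals with four punctures, the number which appears in Teragaito's examples.
We isolate two configurations which produce the inversion and the tunnels, and show that one of them must be present.

\section{Preliminaries}\label{sec:pre}

Let $\alpha$ and $\beta$ be toroidal slopes of $K$ at distance three, and let $M$ be the exterior of $K$.
By the theorem of Gordon and Luecke quoted above, we may assume that both are integers.

Kang \cite{Ka} classified the hyperbolic manifolds with a reducible and a toroidal filling at distance three.
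In each of them the reducible filling is a connected sum of two lens spaces, which is not toroidal.
Hence $K(\alpha)$ and $K(\beta)$ are irreducible.
Neither contains a non-separating torus.
For otherwise the slopes would be $0$ and $\pm3$, and $K$ would have genus one \cite{Ga},
whereas a toroidal slope of a genus one hyperbolic knot has absolute value $0$, $1$, $2$ or $4$ \cite{T1}.

Put $Y=K(\alpha)$, and let $K^*\subset Y$ be the core of the surgery.
For a surface $A$ in $Y$, let $|A|$ be the number of points of $A\cap K^*$.
Choose an incompressible torus $T\subset Y$ with $n=|T|$ minimal, and put $F=T\cap M$.
Define $T'\subset K(\beta)$, $m$ and $F'$ in the same way. Both $n$ and $m$ are even.
Put the essential surfaces $F$ and $F'$ in minimal position.
The arcs of $F\cap F'$ are the edges of a graph $G$ in $T$ and of a graph $\Gamma$ in $T'$,
whose vertices are the meridian disks of the attached solid tori.

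Number the vertices $u_1,\dots,u_n$ of $G$ along $K^*$, with indices modulo $n$.
An endpoint on $u_i$ has \textit{label\/} $i$, and an edge joining $u_i$ to $u_j$ is an \textit{$ij$-edge}.
It is \textit{odd\/} or \textit{even\/} according to the parity of $i-j$.
There are $3mn/2$ edges, and each $u_i$ has valence $3m$.
A \textit{class\/} is a maximal family of edges which are parallel in $G$.

The torus $T$ divides $Y$ into a black side $X^+$ and a white side $X^-$.
It cuts $K^*$ into \textit{strands\/} $12,23,\dots$, of which $12$ is black.
Each disk face of $\Gamma$ lies on one side and has at least two corners, each running along a strand.
If all its corners run along the strand $ij$ in one direction, it is a \textit{Scharlemann cycle}, or an \textit{$ij$-cycle}.
It is \textit{extended\/} if all adjacent faces are bigons.

The next lemma is contained in \cite[Lemmas 2.2 and 2.3]{GW}, whose proofs do not use the value of the distance.

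\begin{lemma}\label{lem:std}
Suppose $n,m\ge4$.
\begin{enumerate}
\item An edge joins vertices of the same sign in $\Gamma$ if and only if it is odd.
No two edges are parallel in both graphs.
\item An odd class has at most $m$ edges. An even class has at most $m/2+2$ edges,
with equality only if $4$ divides $m$ and $G$ has two Scharlemann bigons with disjoint label pairs.
\item The edges of a Scharlemann cycle of $\Gamma$ do not lie in a disk of $T$. No Scharlemann cycle is extended.
\item At most four labels occur on Scharlemann cycles of $\Gamma$.
Two Scharlemann cycles with disjoint label pairs have the same color.
\end{enumerate}
\end{lemma}

By (1), interchanging $\alpha$ and $\beta$ interchanges odd and even edges.

\begin{lemma}\label{lem:parity}
A closed connected surface in $Y$ which meets $K^*$ transversely in an even number of points is separating.
\end{lemma}

\begin{proof}
Tubing along alternate arcs of $K^*$ gives a closed surface in $M\subset S^3$ in the same homology class modulo $2$.
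\end{proof}

We say that a separating incompressible annulus in $X^\pm$ is \textit{essential\/} if it is not parallel into $T$.
A black and a white essential annulus with the same boundary form an incompressible torus.

Suppose that the edges of a Scharlemann cycle of length $k$ lie in an annulus $A\subset T$.
A regular neighborhood of the union of $A$, the strand and the face is a solid torus, around which $A$ winds $k$ times (see \cite{GL1}).
Its frontier is an essential annulus which meets $K^*$ in $|A|-2$ points.

\begin{lemma}\label{lem:annulus}
Let $A\subset T$ be an annulus containing the edges of a black Scharlemann cycle.
Let $A'\subset X^-$ be an annulus such that $A\cup A'$ is a torus and $|A'|<|A|$.
Then $A'$ is not parallel to $A$, and $|A|+|A'|\ge n$.
\end{lemma}

\begin{proof}
The first assertion follows from the minimality of $n$.
So does the second, if $A'$ is parallel to the complement of $A$.
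Otherwise $A'$ is essential, and together with the frontier above it forms an incompressible torus meeting $K^*$ in $|A|+|A'|-2$ points.
\end{proof}

\begin{lemma}\label{lem:balance}
Suppose that $\Gamma$ has two black Scharlemann cycles with disjoint label pairs.
Their edges cut $T$ into disks and two annuli, and each annulus has at most $n/2-2$ vertices in its interior.
If both are bigons, then $n/2$ is odd, and $X^+$ contains a Klein bottle meeting each of their two strands once.
\end{lemma}

\begin{proof}
Let $V$ and $V'$ be the two solid tori, constructed from the smallest annuli containing the edges.
The closure of $X^+-V$ is a solid torus, since its boundary meets $K^*$ in $n-2$ points.
As it contains $V'$, the region between $V$ and $V'$ is a product between the two complementary annuli $A_1,A_2\subset T$.
Pushing $A_1$ across this region gives $|A_1|\le n-4-|A_1|$, and similarly for $A_2$.

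A Scharlemann bigon gives a M\"{o}bius band which contains its strand.
For two bigons we have $|A_1|=n/2-2$.
The two bands and $A_1$ form a Klein bottle, which after a perturbation meets each of the two strands once, and $K^*$ in $n/2$ points.
Apply Lemma \ref{lem:parity}.
\end{proof}

Applying this to $G$ when $m=4$, and using Lemma \ref{lem:std}(2), we see that for $n,m\ge4$,
\begin{equation}\label{eq:even}
\text{an even class has at most } 3m/4 \text{ edges.}
\end{equation}

\begin{lemma}\label{lem:handle}
If $n=2$, or if $n=4$ and $m\ge4$, then $X^+\cap M$ and $X^-\cap M$ are handlebodies.
\end{lemma}

\begin{proof}
The graph $\Gamma$ has at least $3mn/2-m$ disk faces, and at most $3mn/4$ of them have a given color.
So each side has at least $(3n/4-1)m$ disk faces, and these are compressing disks for its boundary.
Compress the boundary of one side maximally.
No torus remains, since it would be essential in $M$.
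This finishes the case $n=2$.

If $n=4$ and a surface of genus two remains, then the disk faces on that side fall into at most two isotopy classes, of which at most one is non-separating.
Isotopic faces have parallel edges, and a separating face has an even edge.
So there are at most $m+3m/4<2m$ disk faces on that side, a contradiction.
\end{proof}

\begin{lemma}\label{lem:genus2}
Suppose that a twice-punctured torus of slope $\alpha$ cuts $M$ into two handlebodies.
Then $K$ is strongly invertible and has tunnel number at most two.
\end{lemma}

\begin{proof}
Since $\alpha$ is integral, $K$ is a non-separating curve on a genus two Heegaard surface of $S^3$.
Such a knot has tunnel number at most two, and the hyperelliptic involution reverses it.
\end{proof}

\section{Clusters}\label{sec:cluster}

Suppose $n,m\ge4$. Let $N(x)$ be the number of odd edges with label $x$.
These edges and all the vertices form a subgraph of $\Gamma$, whose disk faces are the \textit{$x$-faces}.
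If $z(x)$ is the number of $x$-faces, then Euler's formula gives
\begin{equation}\label{eq:euler}
N(x)\le m+z(x).
\end{equation}
A Scharlemann cycle with label $x$ is an $x$-face.
The other $x$-faces are \textit{proper}, and $z'(x)$ denotes their number.
An odd edge is \textit{free\/} if it belongs to no Scharlemann cycle.

All edges in an $x$-face $D$ are odd. Orient $D$ so that labels increase along corners.
The labels lift to an interval of integers of length $n$ whose ends represent $x$.
An edge traversed from $i$ to $j$ in the boundary of a face is written $i\to j$.
It \textit{descends\/} if $i>j$, and \textit{ascends\/} otherwise.
Every edge of $\partial D$ descends.
Hence the number of corners of $D$ along a given strand equals the number of edges of $\partial D$ which descend past that strand.
An edge with label $x$ does so from only one of its two sides. Thus
\begin{equation}\label{eq:pass}
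\text{the $x$-faces together have at most $N(x)$ corners along each strand.}
\end{equation}

Call a subdisk of $D$ made of faces \textit{descending\/} if all its boundary edges descend.
Cutting a descending disk along an interior edge leaves a descending disk on one side.
A single descending face is a Scharlemann cycle, because its descents add up to the number of its corners.
So every $x$-face contains a Scharlemann cycle \cite{HM}.

For the rest of this section and the next, assume $n\ge6$ and $m\ge4$.
By Lemma \ref{lem:std}(4), we may number the vertices so that one of the following holds.
\begin{itemize}
\item[(I)] There are $12$-cycles and $(k,k+1)$-cycles and no others, where $k$ is odd and $5\le k\le n-3$.
\item[(II)] There are $12$-cycles, $34$-cycles, possibly $23$-cycles, and no others.
\item[(III)] Every Scharlemann cycle is a $12$-cycle or a $23$-cycle.
\end{itemize}
These cases are preserved by the relabelings $i\mapsto3-i$, $i\mapsto 5-i$ and $i\mapsto 4-i$, respectively.

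A \textit{cluster\/} is a minimal descending disk with no boundary edge on a Scharlemann cycle inside it.
Every proper $x$-face contains one.
By minimality, each interior edge of a cluster belongs to a Scharlemann cycle, and so all its Scharlemann cycles have one color.

If these are all $12$-cycles, we speak of a \textit{$12$-cluster}.
Its white faces ascend only along edges $1\to2$, so their corners run along the strands $01$ and $23$.
Its boundary edges have the forms $3\to0$, $1\to0$ and $3\to2$, and it has as many $03$-edges as $12$-edges.
We call its $01$-edges and $23$-edges \textit{extra}.
The same terms and the lemmas below apply to other label pairs, after shifting labels.

A white face of a cluster can ascend along two different label pairs only if they are $12$ and $34$.
So the only other clusters are \textit{mixed\/} ones, which occur in case (II) and contain both $12$-cycles and $34$-cycles.
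The boundary edges of any cluster are free, so distinct clusters share no face.
Comparing labels shows that they share no boundary edge either.

\begin{lemma}\label{lem:extra}
Every $12$-cluster $R$ has an extra edge.
\end{lemma}

\begin{proof}
Suppose not. Then $12$-edges and $03$-edges alternate around each white face, and an outermost white face is a bigon.
Let $e_0$ be its $12$-edge.

Suppose that the $12$-edges of $R$ lie in an annulus of $T$. The $03$-edges also lie in an annulus.
Each of the two families then has the same cyclic order at its two vertices, when the circles $\partial u_i$ are oriented coherently on $\partial M$.
So the permutation which takes a $12$-edge to the next one in its white face preserves a cyclic order.
It fixes $e_0$, hence is the identity. Then $R$ contains an extended Scharlemann cycle.

Otherwise the $03$-edges lie in a disk.
A white face with $12$-edges $e_1,\dots,e_r$ then gives $\sum(e_i-e_0)=0$ in $\pi_1(T)$.
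The homotopy classes of disjoint arcs from $u_1$ to $u_2$ are among the vertices of a parallelogram.
Thus every $e_i$ is homotopic to $e_0$, contradicting Lemma \ref{lem:std}(3).
\end{proof}

\begin{lemma}\label{lem:support}
If the edges of a $12$-cluster $R$ lie in an annulus $A\subset T$, then $|A|\ge n/2+2$.
\end{lemma}

\begin{proof}
Let $U\subset X^-$ be a neighborhood of the union of $A$ and the strands $01$ and $23$. It is a handlebody of genus three.
The boundary of a white face of $R$ is a non-separating curve on $\partial U$, which reads a positive word in the two strands.

If all these curves were parallel, then each would contain just one $12$-edge, as an outermost one does, and these edges would all be homotopic in $A$.
This contradicts Lemma \ref{lem:std}(3).
So compress $\partial U$ along two non-parallel ones.
The component containing $A$ is a torus $A\cup A'$ with $|A'|\le|A|-4$. Apply Lemma \ref{lem:annulus}.
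\end{proof}

\begin{lemma}\label{lem:23}
In case {\rm(I)} or {\rm(II)}, let $R$ be a $12$-cluster such that no two of its $12$-edges bound a disk in $T$ with a vertex in its interior.
Then case {\rm(II)} holds, and $R$ has a $23$-edge.
This applies if $R$ has just one Scharlemann cycle and that cycle is a bigon.
\end{lemma}

\begin{proof}
Otherwise all boundary edges of $R$ lie in one of the two annuli of Lemma \ref{lem:balance}, namely the one containing $u_0$.
Enlarging it to contain the $12$-edges and $u_1,u_2,u_3$ gives an annulus with at most $n/2+1$ vertices.
This contradicts Lemma \ref{lem:support}.
\end{proof}

The \textit{partner\/} of an extra edge of a $12$-cluster is the edge at the other end of the $12$-corner next to it.
The edges of a Scharlemann $12$-bigon form a curve in $T$, and every other $12$-corner joins opposite sides of this curve, since the associated M\"{o}bius band is one-sided.
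So an extra edge and its partner leave the curve on opposite sides.

A cluster is \textit{small\/} if it has one extra edge and one Scharlemann cycle, and that cycle is a bigon.
Its other faces are a bigon and a triangle.

\begin{lemma}\label{lem:small}
Let $R$ be a small $12$-cluster.
\begin{enumerate}
\item Its $12$-edges and its $03$-edges form parallel essential curves.
The extra edge cuts one annulus between them into a disk $\Delta$, and $|\Delta|\ge n/2-2$.
\item The three faces adjacent to $R$ are not all bigons.
\item There is no small $23$-cluster.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma,\delta\in\pi_1(T)$ be represented by the $12$-edges and the $03$-edges.
The white bigon identifies the strands $01$ and $23$ up to inversion and multiplication by elements of $\pi_1(T)$.
For one of these strands $h$, the triangle then gives a relation
\begin{equation}\label{eq:trefoil}
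h^{-1}\sigma h\,t\,h\,\delta=1,\qquad t\in\pi_1(T).
\end{equation}

(1) The edges of $R$ lie in an annulus $A$.
If $\delta=1$, then by \eqref{eq:trefoil} the region bounded by the torus $A\cup A'$ of Lemma \ref{lem:support} has fundamental group $\langle\sigma\rangle$.
So $A'$ is parallel to $A$, contradicting Lemma \ref{lem:annulus}.
The bound is Lemma \ref{lem:support}.

(2) Otherwise the four black bigons, joined by strips along the strands, give an annulus in $X^+-K^*$ from $\partial\Delta$ to a curve in the other annulus between $\sigma$ and $\delta$.
That curve bounds a disk $\Delta'$ there, which does not contain $u_4$.
The disks $\Delta$ and $\Delta'$ are parallel, so $|\Delta|\le|\Delta'|$ by the minimality of $n$.
Then $2|\Delta|\le n-5$, contradicting (1).

(3) The $14$-edges of such a cluster form an essential curve disjoint from $\delta$.
So the edges of its $23$-bigon form a curve parallel to $\sigma$.
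This bigon gives $(h^{\pm1}t')^2=\sigma^{\pm1}$ for some $t'\in\pi_1(T)$.
Hence $h$ commutes with $\sigma$, and \eqref{eq:trefoil} gives $h\in\pi_1(T)$.
But $\sigma$ is primitive in $\pi_1(T)$.
\end{proof}

\begin{lemma}\label{lem:chosen}
A proper $3$-face all of whose clusters are $12$-clusters contains one in which every $01$-edge has partner $2\to1$ or $2\to-1$.
In cases {\rm(II)} and {\rm(III)}, a proper $1$-face contains either a $34$-cluster, or a $23$-cluster in which every $34$-edge has partner $3\to2$ or $5\to2$.
\end{lemma}

\begin{proof}
In the $3$-face, take a minimal descending disk whose boundary has no $01$-edge and no edge of a Scharlemann cycle inside it.
It contains a cluster.
Its black faces ascend only along edges $0\to1$, so those which ascend at all have labels between $-1$ and $2$.
This proves the first statement. The second is proved in the same way, using $34$-edges.
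\end{proof}

Fix one such cluster in each of these faces, and call it \textit{chosen}.
The partners described in Lemma \ref{lem:chosen} are \textit{attached\/} to it, and are free edges with label $2$.
They descend in faces which lie in no cluster.
Hence the boundary edges and attached edges of all clusters are distinct, with one exception:
for $n=6$, a $25$-edge may occur once as $5\to2$ and once as $2\to-1$.

We will also use two observations.
First, if $x$ is not a label of a Scharlemann cycle, then a cluster which shares a face with an $x$-face is contained in it.
Second, beyond any ascending free edge in an $x$-face there is a cluster.
So if an $x$-face contains only one cluster $R$, then a face adjacent to $R$ ascends only along the edge shared with $R$ and along edges of Scharlemann cycles.

\section{Counting odd edges}\label{sec:count}

\begin{proposition}\label{prop:half}
If $n\ge6$ and $m\ge4$, then fewer than half of the edges are odd.
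\end{proposition}

Each odd edge has exactly one odd label. So we must prove
\begin{equation}\label{eq:goal}
\Theta:=\sum_{x\ \mathrm{odd}}\bigl(N(x)-m\bigr)<\frac{mn}{4}.
\end{equation}
Let $S$ be the number of Scharlemann cycles, and $S_{ij}$ the number of $ij$-cycles.

\begin{lemma}
Inequality \eqref{eq:goal} holds in case {\rm(I)}.
\end{lemma}

\begin{proof}
Suppose that there is no cluster.
Then \eqref{eq:euler} shows that each label pair carries at most $m$ Scharlemann cycles, with equality only if all are bigons.
So $\Theta\le S\le2m\le mn/4$.
Equality requires $n=8$ and bigons on both pairs, contradicting Lemma \ref{lem:balance}.

Now suppose that there is a $12$-cluster, say.
There is no $(k,k+1)$-cluster, since the two would lie in disjoint annuli, contradicting Lemma \ref{lem:support}.
So $N(1),N(2)\le m+S_{12}$.
By Lemma \ref{lem:23}, each cluster has at least two Scharlemann cycles or one of length at least three.
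It also has an extra edge. Thus the number $r$ of clusters satisfies $5r\le2m$.
Each chosen cluster has a boundary or attached edge with label $2$, so $S_{12}+z(3)\le m$.
Also $2S_{k,k+1}\le N(k)\le m+S_{k,k+1}+r$, so $N(k)-m\le9m/5$.

For $y\ne1,2,k,k+1$ we have $N(y)\le7m/5$.
By \eqref{eq:even}, $u_y$ then meets at least three ends of even classes.
By Lemma \ref{lem:23}, two $12$-edges bound a disk with a vertex in its interior.
Inside it take an innermost disk $\Delta$ which is bounded by one or two edges and has a vertex in its interior.
After identifying parallel edges, no interior vertex of $\Delta$ lies on a loop or a double edge.

We claim that some interior vertex $u_y$ meets no odd edge.
This is clear if all vertices of $\Delta$ have the same sign.
Otherwise some component of the graph of even edges in $\Delta$ has an interior vertex, has at most one vertex on $\partial\Delta$, and encloses no other component.
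All its vertices except at most one have valence at least three, so it is not outerplanar.
A vertex not on its outer face is as claimed.

Since a cluster exists, $y\ne0,3$. By symmetry we may assume that $y$ is odd. Then
\[
\Theta\le m+\frac{9m}{5}-m+\Bigl(\frac n2-4\Bigr)\frac{2m}{5}<\frac{mn}4. \qedhere
\]
\end{proof}

In cases (II) and (III), inequality \eqref{eq:euler} gives
\begin{equation}\label{eq:theta}
\Theta\le S+z'(1)+z'(3)+\sum_{x\ \mathrm{odd},\ x\ne1,3}z(x).
\end{equation}

\begin{lemma}\label{lem:three}
In cases {\rm(II)} and {\rm(III)}, let $x$ be odd with $5\le x\le n-3$.
Every $x$-face has at least three $23$-corners. Hence $z(x)\le m/2$, with equality only if each $x$-face has exactly three.
In case {\rm(III)}, an $x$-face with exactly three has only one Scharlemann cycle, and its cluster is small.
\end{lemma}

\begin{proof}
A Scharlemann cycle of length $l$ has, or is adjacent to, $l$ corners along $23$.
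Two cycles can share such a corner only if they are a $12$-cycle and a $34$-cycle, and then they share only one.
In an $x$-face with only one Scharlemann cycle, each extra edge gives a further $23$-corner, as follows.

A $23$-edge of a $12$-cluster or a $34$-cluster lies next to one.
Beyond an extra edge of a $23$-cluster there is one.
The partner of a $01$-edge of a $12$-cluster is $2\to1$ or $2\to-1$; it is interior to the $x$-face, and beyond it there is one.
The only remaining extra edges are the $45$-edges of a $34$-cluster, and by Lemma \ref{lem:23} such a cluster has a $23$-edge if its cycle is a bigon.
The assertions follow from Lemma \ref{lem:extra}, \eqref{eq:euler} and \eqref{eq:pass}.
\end{proof}

\begin{lemma}
Inequality \eqref{eq:goal} holds in case {\rm(III)} if $n\ge8$.
\end{lemma}

\begin{proof}
We have $N(2)\le m+S$, and each chosen cluster has a boundary or attached edge with label $2$.
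So $S+z'(1)+z'(3)\le m$.
By Lemma \ref{lem:three} and symmetry, each remaining term of \eqref{eq:theta} is at most $m/2$.
It suffices to exclude $z(5)=z(-1)=m/2$.

Suppose $z(5)=m/2$, and let $D$ be a $5$-face whose only Scharlemann cycle is a $12$-cycle.
Its cluster is small, and $D$ has exactly three $23$-corners.
We claim that $D$ has at least four $12$-corners.
If not, consider the three black faces adjacent to the cluster.
They have no edge $4\to3$, as there would be a fourth $23$-corner beyond it.
They have no edge $0\to-1$, as beyond it there would be an interior edge with label $1$, and hence a fourth $12$-corner.
So they are bigons, contradicting Lemma \ref{lem:small}(2).

By \eqref{eq:pass}, not all $5$-faces have four $12$-corners. So there is a small $23$-cluster.
Symmetrically, $z(-1)=m/2$ gives a small $12$-cluster. This contradicts Lemma \ref{lem:small}(3).
\end{proof}

\begin{lemma}
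Inequality \eqref{eq:goal} holds in case {\rm(III)} if $n=6$.
\end{lemma}

\begin{proof}
We first record the following fact.
\begin{itemize}
\item[($*$)] Suppose that a $12$-cluster has only one Scharlemann cycle, a bigon, and that its extra edges all leave the $12$-curve on the same side.
If the partner of one of them ends at $u_4$ or $u_5$, then there is no $45$-edge.
\end{itemize}
Indeed, that vertex lies in no disk bounded by edges of the cluster. By Lemma \ref{lem:support}, the other one does.

Give \textit{credit\/} $5l-9$ to each Scharlemann cycle of length $l$.
Give credit $5$ to each free $12$- or $23$-edge, $1$ to each $01$-, $03$-, $14$- or $34$-edge, and $2$ to each side of a $25$-edge.
Let $C$ be the total. Applying \eqref{eq:euler} to $N(1)+4N(2)+N(3)$ gives
\[
4S+C\le6m+z'(1)+z'(3).
\]
So $\Theta\le 3m/2$ follows if $C$ can pay $5$ for each proper $1$-face or $3$-face, and $4$ for each $5$-face.

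Each cluster collects the credit of its Scharlemann cycles, boundary edges and attached edges.
For an attached $25$-edge it collects only the side in which the edge descends.
A chosen cluster then pays $5$. Call what is left the \textit{surplus}.

Consider a $12$-cluster; the other case is symmetric.
If it has a Scharlemann cycle of length at least three, its surplus exceeds $4$.
Otherwise, let it have $s$ Scharlemann bigons, $a$ edges of type $01$, and $c$ of type $23$.
Its surplus is at least
\[
3s+a+5c-\max(0,5-2a).
\]
This exceeds $4$ unless $(s,a,c)$ is $(1,1,0)$, $(1,0,1)$, $(1,2,0)$ or $(2,1,0)$, where it equals $1$, $3$, $4$, $4$, respectively.

For type $(1,1,0)$ the surplus is $4$, unless a $25$-edge is attached.
In that event there is no $45$-edge, by ($*$).
If the cluster lies in a $5$-face, then each of its $03$-edges is followed, across a $34$-corner, by an edge $4\to3$ or $4\to1$.
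We add these two uncollected credits to its surplus.
Now every cluster in a $5$-face has surplus at least $3$, and a $5$-face with two clusters receives more than $4$.

Let a $5$-face contain just one cluster $R$.
Note that if there is no $45$-edge, then the face beyond a $03$-edge of $R$ has an edge $2\to-1$, with uncollected credit $2$.
\begin{itemize}
\item For type $(1,1,0)$ with a $25$-edge attached, this gives more than $4$.
\item For type $(1,1,0)$ otherwise, the face beyond the $01$-edge has an edge $2\to-1$ or an edge of a $23$-cycle. Again we have more than $4$.
\item For type $(1,0,1)$, the partner is $2\to1$ or $4\to1$. In the latter case there is no $45$-edge, by ($*$). In either case we have more than $4$.
\end{itemize}
Thus every $5$-face receives at least $4$.

Suppose $\Theta=3m/2$. Then every $5$-face receives exactly $4$, and all credit is spent.
So every Scharlemann cycle lies in a chosen cluster of type $(1,2,0)$ or $(2,1,0)$, or the symmetric $23$-cluster, which is alone in a $5$-face.
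All attached edges are $25$-edges, and each is attached from both sides.
By ($*$) and the note above, the $01$-edges of a cluster of type $(1,2,0)$ form a curve crossing the $12$-curve once.
The symmetric $23$-cluster would give two curves, on the vertices $u_2,u_3,u_4$, which cross once.
Both would be disjoint from the essential $01$-curve, so the two kinds do not both occur.
Counting the attached edges, we see that at most one third of the clusters have $s=1$.

A $5$-face has at least $6$ corners along $12$ and $23$ if $s=1$, and at least $9$ if $s=2$.
By \eqref{eq:pass}, $8z(5)\le2m+2z(5)$.
But now \eqref{eq:theta} gives $\Theta\le4z(5)\le4m/3$, a contradiction.
\end{proof}

\begin{lemma}
Inequality \eqref{eq:goal} holds in case {\rm(II)} if $n=6$.
\end{lemma}

\begin{proof}
A disk bounded by two $12$-edges or two $34$-edges can have only $u_5$ and $u_0$ in its interior.
If it had either, then some interior vertex would meet at most two classes, or three classes of which one is even.
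This is impossible by Lemma \ref{lem:std}(2) and \eqref{eq:even}.
So by Lemma \ref{lem:23}, every $12$-cluster and $34$-cluster has a $23$-edge. Let $r$ be the number of these clusters.
By Lemma \ref{lem:balance}, $u_5$ and $u_0$ lie in different annuli, so there is no $50$-edge.

Call an odd edge \textit{inner\/} if both its labels lie in $\{1,2,3,4\}$.
The number $P$ of odd edges is $N(1)+N(2)+N(3)+N(4)$ minus the number of inner edges.
A cluster lies in an $x$-face for at most two of these four labels, and a mixed cluster for none.
Edges of Scharlemann cycles are inner, and a $23$-cluster has at least three inner boundary edges.
Thus \eqref{eq:euler} gives $P\le4m+r$.

Each of the $r$ clusters has at least four labels $2$ or $3$ on its boundary edges.
So \eqref{eq:euler} for the labels $2$ and $3$ gives
\[
2m\ge S_{12}+S_{34}+2S_{23}+3r\ge4r.
\]
Hence $P\le9m/2$. Suppose that equality holds.
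Then the only free inner edges are $23$-edges of the $r$ clusters.
Moreover, by symmetry we may assume that one of them is a $12$-cluster, and it is the only cluster in some $4$-face.
The partner of its $23$-edge is then a free edge $2\to1$ or $4\to1$, a contradiction.
\end{proof}

\begin{lemma}
Inequality \eqref{eq:goal} holds in case {\rm(II)} if $n\ge8$.
\end{lemma}

\begin{proof}
This time give credit $l-2$ to a $12$-cycle or $34$-cycle of length $l$, and $2l-3$ to a $23$-cycle of length $l$.
Give credit $1$ to each label $2$ or $3$ on a free edge.
If $C$ is the total, then \eqref{eq:euler} gives $S+C\le2m+z'(2)+z'(3)$.
We claim that for $x=5$ and for $x=-1$,
\begin{equation}\label{eq:credit}
C\ge z'(1)+z'(2)+2z'(3)+2z(x).
\end{equation}

Let each cluster collect the credit of its Scharlemann cycles and boundary edges.
A $23$-cluster also collects that of its attached edges.
By Lemma \ref{lem:23}, a $12$-cluster or $34$-cluster collects at least $4$.
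It pays at most $2$ toward the first three terms, leaving a surplus of at least $2$.
A mixed cluster pays nothing. It collects at least $2$, from two of its outermost faces.
A $23$-cluster pays at most $1$. Its surplus is at least $1$, and at least $2$ if it has a $34$-edge.

Suppose that a $23$-cluster in an $x$-face $D$ has a $12$-edge.
Beyond this edge is a $23$-corner; follow it to the edge at its other end.
If that edge belongs to a Scharlemann cycle, leave the cycle by another edge, follow the adjacent $23$-corner, and so on.
Since $D$ is a disk, we arrive at a label $2$ or $3$ on a free edge.
Either its credit is uncollected, or $D$ contains a second cluster.
So every $x$-face receives at least $2$, which proves \eqref{eq:credit}.

Averaging over the two values of $x$ gives
\[
S+z'(1)+z'(3)+z(5)+z(-1)\le2m.
\]
By \eqref{eq:theta} and Lemma \ref{lem:three}, $\Theta\le mn/4$.

Suppose that equality holds. Then for both values of $x$, each $x$-face receives exactly $2$ and all credit is spent.
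It follows that every $23$-cluster is small.
Every other cluster $R$ is the only cluster in some $5$-face and in some $(-1)$-face, and these faces have no other credit.
If $R$ had a $01$-edge, then in the $5$-face the next edge across the $12$-corner would be free or belong to a $23$-cycle, giving more credit.
So $R$ has no $01$-edge, and symmetrically no $45$-edge.
Hence $R$ is either small with a $23$-edge, or mixed with only bigons as Scharlemann cycles.

Thus all Scharlemann cycles are bigons. By Lemma \ref{lem:balance}, $n\ge10$.
Equality then gives $z(7)=m/2$, so there is a cluster $R$ with at most three $23$-corners.

It is not a small $23$-cluster, since the boundary of the black triangle would meet the Klein bottle of Lemma \ref{lem:balance} three times.

If $R$ is a small $12$-cluster, the partner of its $23$-edge carries no credit, so it is $4\to1$.
Hence $u_4$ lies outside the disk $\Delta$ of Lemma \ref{lem:small}.
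Then $\Delta$ and $u_0$ lie in one annulus of Lemma \ref{lem:balance}, so $|\Delta|\le n/2-3$, a contradiction.
A small $34$-cluster is excluded symmetrically.

Finally, suppose that $R$ is mixed. It has two Scharlemann bigons and three white faces, with corners along $\{01,23\}$, $\{01,23,45\}$ and $\{23,45\}$.
Its boundary edges lie in one annulus of Lemma \ref{lem:balance}, because $u_0$ and $u_5$ are joined by an edge.
So all its edges lie in an annulus $A$ with $|A|=n/2+2$.
A neighborhood of $A$, the three white strands and the three white faces has boundary a torus $A\cup A'$ with $|A'|=|A|-6$.
This contradicts Lemma \ref{lem:annulus}.
\end{proof}

This completes the proof of Proposition \ref{prop:half}.

\section{Four-punctured tori}\label{sec:four}

\begin{proposition}\label{prop:four}
Suppose that $n=4$, $m\ge4$, and at least half of the edges are odd.
Then $K$ is strongly invertible and has tunnel number at most two.
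\end{proposition}

Throughout this section we assume that the hypotheses hold and the conclusion fails.
By Lemma \ref{lem:balance}, all Scharlemann bigons of one color have the same label pair.
An edge is \textit{within\/} a set of labels if both its labels belong to that set.

\begin{lemma}\label{lem:short}
\begin{enumerate}
\item A loop of $G$, or a pair of non-parallel edges with the same two ends, forms an essential curve in $T$.
\item Suppose that a bigon and another disk face of the same color have edges in a common class.
Then the second face is not a triangle. If it is a bigon, the remaining two edges are also in a common class.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A vertex which lies on no such curve has valence at most $2m+3m/4$. So every vertex lies on one.
An innermost inessential one would enclose a vertex, and hence a smaller such curve.

(2) Sliding the common edge across the bigon removes two corners of the second face.
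Now use the fact that $F$ is injective on $\pi_1$ and on homotopy classes of proper arcs.
\end{proof}

Call an edge \textit{double\/} if the faces of $\Gamma$ on both sides of it are bigons, and \textit{bare\/} if neither is.
Let $E_2$ and $E_0$ be the numbers of these edges.
For a face $f$ with $k(f)$ corners, put $c(f)=2(k(f)-3\chi(f))$.
We have $\sum k(f)=12m$ and $\sum\chi(f)=5m$, and the number of bigons is $3m+(E_2-E_0)/2$. Hence
\begin{equation}\label{eq:double}
E_2=E_0+\sum_{f\ \text{not a bigon}}c(f).
\end{equation}
A triangle has $c(f)=0$. Any other term satisfies $c(f)\ge k(f)/2$, with equality only for a quadrilateral.

\begin{lemma}\label{lem:loop}
No loop of $G$ is double.
\end{lemma}

\begin{proof}
Suppose that a loop at $u_2$ is double.
Its bigons give annuli $A^\pm\subset X^\pm$, which contain the strands $12$ and $23$ and join this loop to loops at $u_1$ and $u_3$.

Together with an annulus of $T$, each $A^\pm$ forms a closed surface meeting $K^*$ in at most two points after a perturbation.
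If this were non-separating, it would be a Klein bottle meeting $K^*$ once, by Lemma \ref{lem:parity}.
The boundary of its neighborhood would be an incompressible torus \cite[Lemma 2.12]{GW}, contradicting $n=4$.
So $A^\pm$ separate, and they are essential by the minimality of $n$.

Now $A^+\cup A^-$, together with the annulus of $T$ between the loops at $u_1$ and $u_3$ which misses $u_2$, is an incompressible torus.
After a perturbation it meets $K^*$ at most twice, a contradiction.
\end{proof}

If $e$ is an odd double edge, one of its two bigons is a Scharlemann cycle.
Let $e'$ be the other edge of that cycle, and \textit{mark\/} $e'$ in the face beyond it.

\begin{lemma}\label{lem:odd}
A face with a marked edge is neither a bigon nor a triangle.
\end{lemma}

\begin{proof}
We may assume that $e$ and $e'$ are $12$-edges. Let $b$ be the white bigon on $e$.
The face $f$ beyond $e'$ is not a bigon, by Lemma \ref{lem:std}(3). Suppose that it is a triangle.

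Let $A$ be a thin annulus about $e\cup e'$, with boundary $\gamma\cup\gamma'$, and let $V\subset X^+$ be the solid torus given by the Scharlemann bigon.
The torus $\partial(X^-\cup V)$ meets $K^*$ twice.
One side of it in $M$ is $X^+\cap M$ cut along the Scharlemann bigon, which is a handlebody by Lemma \ref{lem:handle}.

Consider the other side $H$.
The manifold $V\cap M$ is a twisted $I$-bundle over a once-punctured M\"{o}bius band, so $H$ is obtained from $X^-\cap M$ by identifying points of $A\cap M$ in pairs.
This identification interchanges $e$ with $e'$, and $\gamma$ with $\gamma'$.
Removing a neighborhood of $b$ and of the Scharlemann bigon does not change $H$ topologically.
Thus $H$ is obtained from the genus two handlebody $H^-$, which is $X^-\cap M$ cut along $b$, by gluing a neighborhood of $\gamma$ to one of $\gamma'$.

The edges of $f$ are $e'$, an edge within $\{3,4\}$, and an edge from $\{u_1,u_2\}$ to $\{u_3,u_4\}$.
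So $f$ is a disk in $H^-$ which meets one of $\gamma,\gamma'$ once and misses the other.
Hence $H$ is a handlebody, and Lemma \ref{lem:genus2} contradicts our assumption.
\end{proof}

Next suppose that there is an even double edge. We may assume that it is a $24$-edge.
Denote it by $d_2$. Let $d_1$ and $d_3$ be the other edges of its black bigon $b^+$ and its white bigon $b^-$.
These are $13$-edges, and by Lemmas \ref{lem:std}(1) and \ref{lem:short}(1) they form an essential curve.
Call an edge \textit{loose\/} if it is within $\{2,4\}$ and not in the class of $d_2$.

\begin{lemma}\label{lem:loose}
Every loose edge is bare.
\end{lemma}

\begin{proof}
Suppose that a loose edge $\varepsilon$ lies on a bigon $g$. By symmetry we may take $g$ to be white.
Let $W$ be a neighborhood of $\partial M\cup b^+\cup b^-$. It is a collar of $\partial M$ with one $1$-handle attached.
Its complement is $H^+\cup_\Pi H^-$, where $H^\pm$ is the genus two handlebody obtained by cutting $X^\pm\cap M$ along $b^\pm$, and $\Pi$ is $F$ cut along $d_1,d_2,d_3$.
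The surface $\Pi$ is a pair of pants. Let $\gamma,\gamma'$ be its boundary curves parallel to $d_1\cup d_3$.

By Lemma \ref{lem:short}(1), $\varepsilon$ separates $\gamma$ from $\gamma'$ in $\Pi$.
So every edge within $\{1,3\}$ can be pushed out of $\Pi$, and we may assume that $\partial g\cap\Pi=\varepsilon$.

If $g$ did not separate $H^-$, then $\gamma$ and $\gamma'$ would cobound a non-separating annulus in $H^-$.
With the annulus of $T$ containing $u_1$ and $u_3$, this would contradict Lemma \ref{lem:parity}.
So $g$ cuts $H^-$ into solid tori $V\supset\gamma$ and $V'\supset\gamma'$.
Neither curve is a longitude, since $X^-$ is not a solid torus. Thus
\[
\overline{M-W}\cong V\cup_\gamma H^+\cup_{\gamma'}V',
\]
where the gluings are along annuli about the indicated curves.

The hyperelliptic involution of $H^+$ may be assumed to reverse the non-separating curves $\gamma$ and $\gamma'$.
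It extends over $V$ and $V'$, and the extension has six fixed points on the genus two boundary.
So it extends over $W$, acting as $-1$ on $H_1(\partial M)$. Hence $K$ is strongly invertible.

There are at least $2m$ black disk faces, with at most $6m$ corners in all.
Fewer than $m$ of them are parallel to $b^+$, so some other one has at most three corners.
It is an essential disk in $H^+$, and it can be made to meet $\gamma\cup\gamma'$ only along its odd edges.
So it meets one of the two curves, say $\gamma$, at most once.

If it meets $\gamma$ once, then $\gamma$ is primitive in $H^+$.
If it misses $\gamma$, then cutting along it leaves a solid torus $V^+\supset\gamma$.
Here $\gamma$ is a longitude, for otherwise $\partial(V^+\cup V)$ would be an essential torus in $M$. Again $\gamma$ is primitive.
Therefore $V\cup H^+$ is a handlebody.
Drilling out a spanning arc of the annulus about $\gamma'$ turns $\overline{M-W}$ into a genus three handlebody.
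So $K$ has tunnel number at most two, contrary to our assumption.
\end{proof}

\begin{lemma}\label{lem:noeven}
There is no even double edge.
\end{lemma}

\begin{proof}
Suppose that there is one, and keep the notation above. We also write $d_i$ for its class.
A bigon with even edges has one edge within $\{2,4\}$.
By Lemmas \ref{lem:loose} and \ref{lem:short}(2), it is parallel to $b^+$ or $b^-$.
In particular all loops are bare, and all even double edges are in $d_2$.

For each even double edge, \textit{flag\/} the $d_3$-edge of its white bigon in the black face beyond. That face is not a bigon.
For a boundary cycle of a face, let $p$ be the number of marked edges.
If the cycle is black, let $q$ be the number of flagged edges minus the number of loose edges, or zero if this is negative.
If it is white, let $q=0$.

A black cycle has as many edges within $\{2,4\}$ as within $\{1,3\}$. So it has at least $q$ edges in $d_2$.
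Its marked edges are, say, all $23$-edges, and it has at least $p$ edges within $\{4,1\}$.
These $p+p+q+q$ edges are distinct, so $p+q$ is at most half the length of the cycle.
The same bound holds for white cycles.
For a triangle, $p=q=0$ by Lemmas \ref{lem:odd} and \ref{lem:short}(2).
Writing $L$ for the number of loose edges, we obtain
\[
E_2-L\le\sum(p+q)\le\sum c(f)=E_2-E_0\le E_2-L.
\]
So equality holds throughout.
The bare edges are exactly the loose ones, and every face is a bigon, a triangle, or a quadrilateral with $p+q=2$.
Moreover, no black face has more loose edges than flagged ones.

In a black quadrilateral, the four edges are those listed above. It has only $q$ flagged edges, and hence no loose edge.
If $p>0$, it has an edge within $\{4,1\}$. This edge is bare, since there is no Scharlemann $41$-bigon. This is a contradiction.
If $q=2$, its boundary is homotopic in $X^+$ to the square of the essential curve $d_1\cup d_3$, again a contradiction.
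So there is no black quadrilateral.
Interchanging the colors and the roles of $d_1$ and $d_3$, we see that there is no white one either.

Thus all faces are bigons or triangles, no edge is marked, and $L=E_2$.
Every loose edge lies on a black triangle with a $d_3$-edge, and on a white triangle with a $d_1$-edge.
By Lemma \ref{lem:short}(2), all edges of $d_1$ and $d_2$ lie on black bigons, and all edges of $d_2$ and $d_3$ on white bigons.
So these three classes have the same number $\delta m$ of edges, where $\delta<1$, and $L=\delta m$.
There are no other edges within $\{1,3\}$, as they would be bare.

Give each $\partial u_i$ a coordinate in $\mathbb R/3\mathbb Z$, with consecutive endpoints $1/m$ apart, so that the corners along $12$, $23$ and $34$ preserve it.
The corners along $41$ then shift it by $\pm1$.
It runs one way around $u_1,u_3$ and the other way around $u_2,u_4$.
Let $p_1\in(0,3)$ be the distance, in the positive direction, from the middle of $d_1$ to the middle of $d_3$ on $u_1$.
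Let $p_3$ be that from $d_3$ to $d_1$ on $u_3$.
These two arcs lie on the same side of $d_1\cup d_3$.
Following the bigons once around $K^*$ gives
\begin{equation}\label{eq:twist}
p_1-p_3\equiv\pm1\pmod3.
\end{equation}

Suppose that some loose edge is a loop. By symmetry we may take it at $u_2$.
Put the middle of $d_2$ on $u_2$ at $0$.
By \eqref{eq:twist}, one end of the loop is within $\delta/2$ of $p_1$, and the other within $\delta/2$ of $p_3$.
The third edge of its black triangle is a $14$-edge starting near $p_3$ on $u_1$.
The third edge of its white triangle is a $34$-edge starting near $p_1$ on $u_3$.
These two edges leave $d_1\cup d_3$ on opposite sides, and meet at $u_4$.
So they must cross the essential loop at $u_2$, which is absurd.

Hence the loose edges are $24$-edges, and they form a single class $d_4$ of $\delta m$ edges.
Let $p_2$ be the distance from $d_2$ to $d_4$ on $u_2$, and $p_4$ that from $d_4$ to $d_2$ on $u_4$.
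Put $\phi(t)=\max(\delta-|t|,0)$.
Counting the corners which join $d_4$ to $d_3$, and those which join $d_4$ to $d_1$, gives
\[
\phi(p_1-p_2)+\phi(p_3-p_4)=\delta=\phi(p_3-p_2)+\phi(p_1-p_4).
\]
Since $|p_1-p_3|>\delta$, this forces $p_2=p_4\in\{p_1,p_3\}$. By symmetry we may assume $p_2=p_4=p_1$.

The curves $d_1\cup d_3$ and $d_2\cup d_4$ cut $T$ into two annuli, which are crossed by all the remaining edges.
Counting endpoints on the two boundary components of one annulus, we find that $p_1+p_3$ equals $p_2+p_4$ or $6-p_2-p_4$.
By \eqref{eq:twist}, after reversing the coordinate if necessary, $p_1=7/4$ and $p_3=3/4$.
So the middles of the classes have the following coordinates:
\[
u_2:\ d_2=0,\ d_4=\tfrac74;\qquad
u_3:\ d_3=0,\ d_1=\tfrac34;\qquad
u_4:\ d_2=\tfrac34,\ d_4=2.
\]

In the white triangles, $d_4$ meets $d_1$ along the strand $41$.
So their third edges form a band joining the point $7/4$ on $u_3$ to the point $3/4$ on $u_2$.
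The edges which cross this annulus appear in the same order on its two sides.
Hence the point $2$ on $u_3$ is joined to the point $1$ on $u_2$.
In the black triangles, $d_4$ meets $d_3$ along the strand $12$.
So their third edges join the point $2$ on $u_3$ to $u_4$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:four}]
All double edges are now odd, so $E_2$ is the number of marked edges.
At most half of the edges of a face are marked, and none in a triangle.
By \eqref{eq:double}, there is no bare edge, and every face is a bigon, a triangle, or a quadrilateral with two marked edges.

Suppose that there is a quadrilateral $f$, say white, with marked $12$-edges.
Its other two edges are within $\{3,4\}$ and lie on black bigons.
There is no Scharlemann $34$-bigon, so they are loops at $u_3$ and $u_4$.
Hence the $12$-edges of $G$ lie in an annulus, and form just two classes.
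Let $\sigma\in\pi_1(T)$ be represented by the loops.
There is a white bigon with edges a $12$-edge $e$ and a $34$-edge $d$.

If an edge of $f$ is in the class of $e$, then the other $12$-edge of $f$ is not, since one marked edge of $f$ shares a Scharlemann bigon with such an edge $e$, and we may choose $e$ accordingly.
Sliding $f$ across the white bigon then shows that $\sigma$ is conjugate to $1$ or $\sigma^{\pm2}$ in $\pi_1(Y)$.
This is impossible in the fundamental group of a Haken manifold \cite{JS}.

So both $12$-edges of $f$ are in the other class.
Adjoin to $f$ the rectangle in $F$ between them, and its continuations along the strands $23$ and $41$.
This gives an annulus in $X^--K^*$.
Its boundary curves run next to the two loops, on the sides away from $d$.
So they separate $u_3,u_4$ from $u_1,u_2$ in $T$.
Since the strand $23$ misses the annulus, the annulus is non-separating.
Closing it up in $T$ contradicts Lemma \ref{lem:parity}.

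Thus $E_2=E_0=0$, and every edge lies between a bigon and a triangle.
Since $T'$ is connected, we may assume that all black faces are bigons.
A white Scharlemann cycle would be extended.
So we may assume that all Scharlemann cycles are $12$-bigons.
Then there is no $34$-edge, and every $12$-edge lies on one of the $S$ Scharlemann bigons.
By \eqref{eq:euler}, the number of odd edges is
\[
N(1)+N(2)-2S\le2m.
\]
But at least $3m$ of the $6m$ edges are odd.
\end{proof}

\noindent
\textbf{Proof of Theorem \ref{thm:main}.}\enspace
We may assume $n\le m$. If $n=2$, apply Lemmas \ref{lem:handle} and \ref{lem:genus2}.
If $n\ge6$, then Proposition \ref{prop:half}, applied to both slopes, says that fewer than half of the edges are odd and fewer than half are even.
So we are left with $n=4$.
If $m\ge6$, then Proposition \ref{prop:half}, applied to $\beta$, shows that more than half of the edges are odd.
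If $m=4$, we can interchange the slopes so that at least half are odd.
In either case Proposition \ref{prop:four} applies. \hfill $\Box$

\bigskip

\noindent
\textbf{Proof of Corollary \ref{cor:main}.}\enspace
By \cite[Corollary 24.5]{GW}, a hyperbolic knot with more than three toroidal slopes has four, and they are consecutive integers.
Apply Theorem \ref{thm:main} to the smallest and the largest. \hfill $\Box$

\end{document}
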